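# Exact skyrmion crystal ground states and magnetic phase diagram of the honeycomb model for FeCl₃ layers

Claude

*Autonomous unpublished manuscript*

## Abstract

Graphite intercalated FeCl₃ has been proposed as a host of topological magnetic phases. We examine this proposal for the classical honeycomb model of an FeCl₃ layer, with ferromagnetic exchange $J_1$ and antiferromagnetic exchange $J_2$. We determine all ground states for $1/6<J_2/J_1\le 1/4$ at every nonzero field below the saturation field $h_s$. Below $1/4$ they are conical spirals. At $1/4$ there are exactly two further families: a double-$q$ state and, for $h/h_s\le\sqrt{2/11}$, a crystal with one skyrmion per 24 sites. We prove that an arbitrarily weak single-ion anisotropy of either sign, with a suitably oriented field, makes this crystal the only ground state. The resulting phase fills an open region of parameters. We also obtain exact skyrmion crystals at $J_2/J_1=1/\sqrt8$, whose wave number is about 4% below that of the stage-1 $\beta$-type compound. All results are analytical and apply to a clean layer at zero temperature.

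## I. Introduction

Competing exchange interactions can stabilize skyrmion crystals (SkX) in centrosymmetric magnets. Monte Carlo simulations of the triangular lattice revealed such a phase at finite temperature [1]. Numerical and variational studies then showed that easy-axis anisotropy extends it to zero temperature [2–4], and that easy-plane anisotropy can do so in an in-plane field [5]. Small-cell skyrmion crystals have also been reported for the breathing kagome lattice [6] and for models with an explicit chiral interaction [7]. We know of no proof that a field-induced SkX phase minimizes the energy, among all configurations, of a short-range centrosymmetric lattice model of the kind used in Refs. [2–5].

FeCl₃ is a natural setting for this question. Levinsky *et al.* [8] mapped the phase diagram of its stage-1 graphite intercalation compound (GIC) by magnetometry. They suggested that an intermediate-field region, their region III, might contain skyrmions, but left its magnetic structure undetermined. In pristine FeCl₃, Gao *et al.* [9] observed a ring of magnetic scattering. Their minimal model has $J_2/J_1=0.25$, and a fit with more couplings gives 0.36.

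The $J_1$–$J_2$ honeycomb model is known to have a ring of degenerate spiral ground states [10,11]. Superpositions of these spirals generally violate the fixed spin length, so multiple-$q$ order has been sought at finite temperature. For antiferromagnetic first-neighbor exchange, simulations found several such states but no SkX [12].

Here we solve the fixed-length constraint completely for $J_2/J_1\le1/4$, without assuming periodicity. Umklapp terms allow an exact SkX at $J_2/J_1=1/4$. We then show that weak anisotropy turns this solution into a stable phase, and we locate the phase in field strength and direction.

## II. Model and methods

We consider unit spins on the honeycomb lattice, with lattice constant 1 and $a^*=4\pi/\sqrt3$:

$$
\mathcal H=-J_1\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j+J_2\sum_{\langle\langle ij\rangle\rangle}\mathbf S_i\cdot\mathbf S_j-h\sum_iS_i^z+\sum_iV_i .
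\tag{1}
$$

Here $J_1,J_2>0$ and $V_i=D(\mathbf S_i\cdot\hat{\mathbf c})^2$. The field direction $\hat{\mathbf z}$ makes an angle $\vartheta$ with the crystal axis $\hat{\mathbf c}$. We measure energies in units of $J_2$ and define

$$
\kappa=\frac{J_1}{2J_2},\qquad h_s=(3-\kappa)^2,\qquad m=\frac{h}{h_s},\qquad K=\frac D2(1-3\cos^2\vartheta).
$$

Throughout, $0<m<1$. Let $A$ denote the sum over nearest neighbors, so that $A^2-3$ sums over second neighbors. Completing the square in the usual way (see, e.g., Ref. [13]) gives, up to a constant,

$$
\mathcal H=\tfrac12\sum_i|\boldsymbol\rho_i|^2+\sum_iV_i,\qquad \boldsymbol\rho=(A-\kappa)(\mathbf S-m\hat{\mathbf z}).
\tag{2}
$$

For $D=0$, by a ground state of the infinite lattice we mean a configuration with $\boldsymbol\rho\equiv0$.

To define the skyrmion number, suppose that the six spins of each hexagon lie in an open hemisphere. Join neighboring spins by geodesics and fill each hexagon inside its hemisphere. The degree of the resulting map on one magnetic cell is $N_{\rm sk}$. It equals the Berg–Lüscher charge [14] for any triangulation of the hexagons, and small deformations do not change it.

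## III. Results

### A. The spiral ring

Let $\boldsymbol\delta_j$ be the three bonds leaving a site of the first sublattice, and let $\gamma(\mathbf q)=\sum_je^{i\mathbf q\cdot\boldsymbol\delta_j}$. With $k_j=\mathbf q\cdot(\boldsymbol\delta_{j+1}-\boldsymbol\delta_{j+2})$,

$$
|\gamma|^2=1+8\prod_j\cos(k_j/2).
$$

The logarithm of the product has a negative definite Hessian on $|k_j|<\pi$. For $1<\kappa<3$, the ring $\Gamma=\{|\gamma|=\kappa\}$ is therefore a smooth, centrally symmetric curve of positive curvature. It bounds a convex set $\Omega$. Such a curve meets a translate of itself at most twice. Hence **a nonzero vector is the sum of at most one unordered pair of points of $\Gamma$**.

On $\Gamma$ write $\gamma=\kappa e^{i\chi_{\mathbf q}}$. Let $\Phi_{\mathbf q}$ equal $e^{i\mathbf q\cdot\mathbf r}$ on the first sublattice and $e^{i\mathbf q\cdot\mathbf r-i\chi_{\mathbf q}}$ on the second. Then $A\Phi_{\mathbf q}=\kappa\Phi_{\mathbf q}$.

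Now take $2\le\kappa<3$. From $\ln\cos y\le-y^2/2$ and $\sum k_j^2=\frac32q^2$ we get $q^2\le\frac{16}3\ln\frac83$, so $q<a^*/3$ on $\Omega$. It follows that $|\mathbf q\cdot\boldsymbol\delta_j|<4\pi/9$ and $\mathrm{Re}\,\gamma>0$. Moreover,

$$
|\mathrm{Im}\,\gamma|=4\Big|\prod_j\sin(\mathbf q\cdot\boldsymbol\delta_j/2)\Big|\le\tfrac18(4\pi/9)^3,
$$

which gives $|\chi_{\mathbf q}|<10^\circ$.

Let $2\mathbf Q_1,2\mathbf Q_2,2\mathbf Q_3$ be three equivalent corners of the Brillouin zone. Then $\sum_\nu\mathbf Q_\nu=0$ and $\gamma(\mathbf Q_\nu)=2$.

**Lemma 1.** *Suppose that a finite sum $b_0+\sum b_{\mathbf q}\Phi_{\mathbf q}+\sum b_{\mathbf{qq}'}\Phi_{\mathbf q}\Phi_{\mathbf q'}$, over points and unordered pairs of $\Gamma$, vanishes at every site. Then $b_{\mathbf{qq}'}=0$ unless $\mathbf q+\mathbf q'\in\Gamma\cup\{0\}$, or $\kappa=2$ and $\mathbf q=\mathbf q'=\pm\mathbf Q_\nu$.*

*Proof.* All the wave vectors lie in $2\Omega$. Terms can cancel only if their wave vectors are equivalent modulo the reciprocal lattice. Because $q<a^*/3$, distinct equivalent points of $2\Omega$ differ by a shortest reciprocal vector $\mathbf G$, and neither lies in $\Omega$.

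If a class contains two points, the two sublattices give two equations for the two coefficients. These equations are independent, since $e^{i\mathbf G\cdot\boldsymbol\delta_j}=e^{\pm2\pi i/3}$ while the four phases $\chi$ total less than $40^\circ$. Both coefficients vanish.

A class with three points is an equilateral triangle of side $a^*$, that is, a translate of $\{2\mathbf Q_\nu\}$ or $\{-2\mathbf Q_\nu\}$. Averaging over threefold rotations shows that $\mathbf Q_\nu\in\Omega$, which requires $\kappa=2$. Strict convexity then forces the translation to vanish. Four equidistant points are impossible. ∎

**Lemma 2.** *For $D=0$, every ground state is a finite sum $\mathbf S=m\hat{\mathbf z}+\sum_{\mathbf q\in\Gamma}\boldsymbol\psi_{\mathbf q}\Phi_{\mathbf q}$, with $\boldsymbol\psi_{-\mathbf q}=\boldsymbol\psi_{\mathbf q}^*$.*

*Proof.* On the first sublattice, $\mathbf u=\mathbf S-m\hat{\mathbf z}$ is bounded and satisfies $(A^2-\kappa^2)\mathbf u=0$. The gradient of $|\gamma|^2$ does not vanish on $\Gamma$, so the Fourier transform of $\mathbf u$ is a distribution $\mathbf F$ on that curve. The transform of $|\mathbf u|^2$ is the image of $\mathbf F(\mathbf q)\cdot\mathbf F(\mathbf q')$ under $(\mathbf q,\mathbf q')\mapsto\mathbf q+\mathbf q'$.

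Since $|\mathbf u|^2=1-m^2-2mu^z$, this image vanishes in a punctured neighborhood of zero. There the map has no umklapp contribution. It is also a local diffeomorphism with two preimages, which differ by exchange and contribute equally. Thus $\mathbf F(\mathbf q)\cdot\mathbf F(\mathbf q')^*=0$ for distinct, sufficiently close $\mathbf q,\mathbf q'$.

If a short arc contained four points of the support, test functions with disjoint supports would give four nonzero orthogonal vectors in $\mathbb C^3$. The support is therefore finite. Boundedness excludes derivatives of delta functions, and $\mathbf u=A\mathbf u/\kappa$ fixes the second sublattice. ∎

### B. Ground states of the isotropic layer

Place the origin at a hexagon center and write $\theta_\nu=\mathbf Q_\nu\cdot\mathbf r=\pi l_\nu/3$, with $\sum l_\nu=0$. At lattice sites the $l_\nu$ are integers that are distinct modulo 3. At hexagon centers they are equal modulo 3. The magnetic cell of the waves $e^{i\theta_\nu}$ consists of 24 sites: the permutations of $(0,1,-1)$, $(0,2,-2)$ and $\pm(1,2,-3)$.

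**Theorem 1.** *Let $D=0$. For $1/6<J_2/J_1<1/4$, the ground states are the conical spirals about $\hat{\mathbf z}$ with $\mathbf q\in\Gamma$. For $J_2/J_1=1/4$ there are precisely two more, up to lattice symmetries and spin rotations or reflections that fix $\hat{\mathbf z}$.*

*(i) The SkX exists for $m\le m_*=\sqrt{2/11}$:*

$$
\mathbf S=m\hat{\mathbf z}+2\sqrt x\sum_{\nu=1}^3\Big[\sqrt2\,\mathbf e_\nu\sin(\theta_\nu-2\varphi)-\hat{\mathbf z}\cos(\theta_\nu+\varphi)\Big].
\tag{3}
$$

*Here the $\mathbf e_\nu\perp\hat{\mathbf z}$ are unit vectors at $120^\circ$, $x=(1-m^2)/18$, and $m=2\sqrt x\cos3\varphi$ with $0\le\varphi<\pi/6$.*

*(ii) The double-$q$ state exists for every $m$:*

$$
\mathbf S=\big(2b_-\cos\theta_2-2b_+\sin\theta_3,\;\;2b_-\cos\theta_3-2b_+\sin\theta_2,\;\;m-2\sqrt{n_1}\sin\theta_1\big).
\tag{4}
$$

*Here $b_\pm=\sqrt{(n_2\pm n_1)/2}$, $n_2=\sqrt{n_1^2+m^2n_1}$ and $m^2+2n_1+4n_2=1$.*

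State (ii) is named after its finite-temperature counterpart in Ref. [1]. The angle $\varphi$ is a phase shift of the kind studied in Ref. [15].

*Proof.* Each point of $\Gamma$ belongs to exactly one triple on $\Gamma$ with $\mathbf q_1+\mathbf q_2+\mathbf q_3=0$. The ring thus splits into disjoint stars $\{\pm\mathbf q_1,\pm\mathbf q_2,\pm\mathbf q_3\}$.

Apply Lemmas 1 and 2 to $|\mathbf S|^2=1$. The real and imaginary parts of amplitudes from different stars are mutually orthogonal. Within one star, with $z_\nu=\psi_\nu^z$ and $n_\nu=|\boldsymbol\psi_\nu|^2$,

$$
\boldsymbol\psi_1\cdot\boldsymbol\psi_2^*=0,\qquad \boldsymbol\psi_1\cdot\boldsymbol\psi_2=-mz_3^*,\qquad \boldsymbol\psi_\nu\cdot\boldsymbol\psi_\nu=\sigma,
\tag{5}
$$

together with all permutations. We have $\sigma=0$ except for the star $\{\pm\mathbf Q_\nu\}$ at $\kappa=2$. For that star, the vanishing of $\sum_\nu(\boldsymbol\psi_\nu\cdot\boldsymbol\psi_\nu)e^{2\pi il_\nu/3}$ on both sublattices requires only that the three coefficients be equal.

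An occupied star spans at least a plane in spin space, so only one star is occupied. Therefore

$$
m^2+2(n_1+n_2+n_3)=1.
\tag{6}
$$

*The case $\sigma=0$.* Let $\boldsymbol\psi_1\ne0$. Any vector with $\boldsymbol\psi\cdot\boldsymbol\psi=\boldsymbol\psi\cdot\boldsymbol\psi_1^*=0$ is a multiple of $\boldsymbol\psi_1^*$. Since $\boldsymbol\psi_2$ and $\boldsymbol\psi_3$ are orthogonal, one of them vanishes. The middle equation of (5) makes the other vanish and gives $z_1=0$. This is the conical spiral.

*The case $\sigma\ne0$.* The amplitudes form an orthogonal basis of $\mathbb C^3$. Put $w_\nu=1/n_\nu$, $x_\nu=|z_\nu|^2$ and $P=z_1z_2z_3$. The completeness relation is

$$
\mathbf a\cdot\mathbf b^*=\sum_\nu w_\nu(\mathbf a\cdot\boldsymbol\psi_\nu)(\mathbf b\cdot\boldsymbol\psi_\nu)^*.
$$

Applied to $(\hat{\mathbf z},\hat{\mathbf z})$, $(\boldsymbol\psi_1,\boldsymbol\psi_1)$, $(\boldsymbol\psi_1,\boldsymbol\psi_2)$ and $(\boldsymbol\psi_1,\hat{\mathbf z})$, it gives

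$$
\sum_\nu x_\nu w_\nu=1,\tag{7a}
$$

$$
n_1=|\sigma|^2w_1+m^2(x_3w_2+x_2w_3),\tag{7b}
$$

$$
\sigma z_3w_1+\sigma^*z_3^*w_2=mz_1z_2^*w_3,\tag{7c}
$$

$$
\sigma z_1^*w_1=z_1+mz_2^*z_3^*(w_2+w_3),\tag{7d}
$$

again with all permutations.

Suppose first that $P=0$. By (7c), two of the $z_\nu$ vanish, say $z_2=z_3=0$. Then (7a) and (7d) give $x_1=n_1$ and $\sigma=z_1^2$. A permutation of (7c) shows that $n_2=n_3$ and that $z_1^3$ is imaginary. A permutation of (7b) gives $n_2^2=n_1^2+m^2n_1$. Translations multiply $z_1$ by sixth roots of unity, so we may take $z_1=i\sqrt{n_1}$.

Now suppose that $P\ne0$. Multiply (7c) by $z_1^*z_2$, eliminate $\sigma$ with (7d), and use (7a). The result is

$$
x_3-x=w_3(x_3-x_1)(x_3-x_2),\qquad x\equiv-\frac2m\mathrm{Re}\,P,
\tag{8}
$$

and its permutations. If the $x_\nu$ were all different, solving (8) for the $w_\nu$ would give $\sum w_\nu=0$, which is impossible. If $x_1=x_2\ne x_3$, then $x=x_1$ and $w_3x_3=1+w_3x_1$, contrary to (7a). Hence every $x_\nu$ equals $x$, and $|\mathrm{Re}\,P|\le x^{3/2}$ gives $m^2\le4x$.

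Equations (7a) and (7b) become

$$
\sum_\nu w_\nu=\frac1x,\qquad n_\nu^2-m^2n_\nu=|\sigma|^2-m^2x.
\tag{9}
$$

Two different $n_\nu$ would add up to $m^2$. Their reciprocals would then add up to at least $4/m^2\ge1/x$, which contradicts (9). Thus $n_\nu=3x$. Equation (6) gives $x=(1-m^2)/18$, and $m^2\le4x$ becomes $m^2\le2/11$.

By (7d),

$$
\sigma z_\nu^{*2}=3x^2+2mP^*,
\tag{10}
$$

so the $z_\nu$ agree up to signs. Translations and inversion bring them to $z_\nu=-\sqrt x\,e^{i\varphi}$, with $\varphi$ as stated.

In both cases we have fixed every scalar product among $\hat{\mathbf z}$, $\boldsymbol\psi_\nu$ and $\boldsymbol\psi_\nu^*$. The state is therefore unique up to an orthogonal transformation that fixes $\hat{\mathbf z}$.

Conversely, (5) and (6) imply $|\mathbf S|=1$ on this star. They are satisfied by

$$
\boldsymbol\psi_\nu=-\sqrt x\,\big(e^{i\varphi}\hat{\mathbf z}+i\sqrt2\,e^{-2i\varphi}\mathbf e_\nu\big),\qquad\sigma=x(e^{2i\varphi}-2e^{-4i\varphi}),
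$$

and by $\boldsymbol\psi_1=i\sqrt{n_1}\hat{\mathbf z}$, $\boldsymbol\psi_2=(b_-,ib_+,0)$, $\boldsymbol\psi_3=(ib_+,b_-,0)$, $\sigma=-n_1$. These are the states (3) and (4). ∎

### C. Skyrmion number

**Theorem 2.** *State (3) has $N_{\rm sk}=\pm1$ for all $0<m\le m_*$. State (4) has $N_{\rm sk}=0$.*

*Proof.* Let $\mathbf S(\mathbf R)$ be formula (3) or (4) evaluated at a hexagon center. We use this vector as the pole of the hemisphere.

At $\mathbf R$ the three numbers $t_\nu=e^{i\theta_\nu}$ have a common square $\tau$. For a vertex $\mathbf R+\boldsymbol\delta$, the numbers $d_\nu=e^{i\mathbf Q_\nu\cdot\boldsymbol\delta}$ are a permutation of $1,e^{i\pi/3},e^{-i\pi/3}$. Let $\mu$ be the index with $d_\mu=1$. Equations (5) give

$$
\mathbf S(\mathbf R)\cdot\mathbf S(\mathbf R+\boldsymbol\delta)=m^2+2\sum_\nu n_\nu\mathrm{Re}\,d_\nu+4\,\mathrm{Re}(\sigma\tau)+2m\,\mathrm{Re}(z_\mu t_\mu).
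\tag{11}
$$

For state (3), write $t_\nu=\pm e^{2\pi ij/3}$, $y=\cos^2(\varphi+2\pi j/3)$ and $s=4y-3\le1$. The right side of (11) is then $4xy(s^2-4s+6\pm s)$. It is positive, since $\cos3\varphi>0$ implies $y>0$. Hence $N_{\rm sk}$ is defined and constant along the branch, and we may evaluate it at $\varphi=0$.

There $S^z=m(1-\sum_\nu\cos\theta_\nu)$. At eleven of the twelve hexagon centers in the cell, this equals $m/2$, $2m$ or $5m/2$, so their hemispheres exclude $-\hat{\mathbf z}$. The spins of the central hexagon have $S^z=-m$, and their transverse parts advance in steps of $60^\circ$. The direction $-\hat{\mathbf z}$ is therefore covered exactly once.

For state (4), expression (11) has the following lower bounds:

- $m^2+3(n_2-n_1)$ if $\mu\ne1$;
- $m^2+2(n_2-n_1)$ if $\mu=1$ and $\tau=1$;
- $(m-\sqrt{n_1})^2+3n_1+2n_2$ otherwise.

All three are positive. The twofold lattice rotation $(\theta_1,\theta_2,\theta_3)\to(\pi-\theta_1,-\theta_2,-\pi-\theta_3)$ acts on the state as the reflection $S^y\to-S^y$. Thus $N_{\rm sk}=-N_{\rm sk}$. ∎

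### D. Selection by weak anisotropy

In all three families, $\langle S^z\rangle=m$ and $\langle S^aS^b\rangle$ is axially symmetric about $\hat{\mathbf z}$. The anisotropy energy per site is therefore a common constant minus $Kv$, where $v$ is the variance of $S^z$:

$$
v_{\rm cone}=0\;<\;v_{2q}=2n_1\;<\;v_{\rm SkX}=\frac{1-m^2}3.
\tag{12}
$$

The last inequality follows from $n_2>n_1$. Thus $K>0$ favors the SkX at first order. To establish a phase, we must also exclude domain walls, defects and slow twists in an arbitrarily large sample.

**Theorem 3.** *Fix $0<m_0<m_*$ and an angle with $\cos^2\vartheta\ne1/3$. There is an $\epsilon_0>0$ with the following property. Suppose that*

$$
0<K<\epsilon_0,\qquad(\kappa-2)^2+(m-m_0)^2<\epsilon_0K.
\tag{13}
$$

*Then on any torus made of 24-site cells, whatever its size, every global minimum of (1) has the period of that cell and $N_{\rm sk}=\pm1$. At each site it lies within $O(\epsilon)$ of a symmetry image of state (3) at $m_0$, where $\epsilon=K+|\kappa-2|+|m-m_0|$.*

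*Proof.* We choose a large radius $L$, then a small tolerance $\eta$, and finally $\epsilon_0$. Positive constants $c,C$ are independent of $\epsilon$ and of the number of sites $N$.

*Step 1: regions and defects.* Call a site conical, double-$q$ or skyrmionic if the configuration within distance $L$ is uniformly $\eta$-close to a member of that family at $(\kappa,m)=(2,m_0)$. Call the remaining $N_d$ sites defects. The variance of $S^z$ over a cell distinguishes the families, so adjacent sites that are not defects have the same type.

There are $L',b>0$ such that, for small $\epsilon$, each defect lies within $L'$ of a site with $|\boldsymbol\rho|\ge b$. Otherwise a subsequential limit of configurations would be a ground state missing from Theorem 1.

The SkX states form finitely many circles, each generated by spin rotation through an angle $\alpha$ about $\hat{\mathbf z}$. A connected skyrmionic region stays near one circle. Tile the region with complete cells $X$, centered on threefold axes of that circle's states. The leftover sites and boundary cells of all regions number at most $CN_d$.

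*Step 2: reference states.* Describe the spins of a cell by $\alpha$ and by coordinates $\xi$ normal to the circle. The Supplemental Material shows that the energy per cell of a periodic configuration has a nondegenerate minimum in $\xi$ at $\epsilon=0$. By the implicit function theorem, this minimum moves smoothly, by $O(\epsilon)$, at each $\alpha$. We measure $\xi$ from the displaced minimum. Let $f(\alpha)$ be its energy per cell and $\bar{\boldsymbol\rho}(\alpha)=O(\epsilon)$ its residual.

Put $\tilde{\boldsymbol\rho}=\boldsymbol\rho-\bar{\boldsymbol\rho}(\alpha_X)$ on each cell $X$, and $\tilde{\boldsymbol\rho}=\boldsymbol\rho$ elsewhere. Let $W=\sum_i|\tilde{\boldsymbol\rho}_i|^2$. Step 1 gives $N_d\le CW$.

Let $Y$ run over zero and the six shortest cell translations. Define

$$
g_{X,Y}=\alpha_{X+Y}-\alpha_X,\qquad\Delta_X^2=\sum_Y\big(|\xi_{X+Y}|^2+g_{X,Y}^2\big),
$$

taking the small representative of each angle difference. The Supplemental Material proves $\sum_X\Delta_X^2\le C(W+N_d)$. Hence

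$$
N_d+\sum_X\Delta_X^2\le CW.
\tag{14}
$$

Equation (2) can now be written exactly as

$$
\mathcal H=\tfrac12W+\sum_X\big[f(\alpha_X)+B_X\big]+\sum_{i\ \rm untiled}V_i .
\tag{15}
$$

Here $B_X=\sum_{i\in X}(\bar{\boldsymbol\rho}_i\cdot\tilde{\boldsymbol\rho}_i+V_i-\bar V_i)$, and $\bar V_i$ is evaluated in the reference state at $\alpha_X$.

*Step 3: the linear terms cancel.* The function $B_X$ vanishes at $\xi=g=0$, and its derivatives are $O(\epsilon)$. Therefore

$$
B_X=\sum_Y\big[\beta_Y(\alpha_X)\cdot\xi_{X+Y}+j_Y(\alpha_X)\,g_{X,Y}\big]+O(\epsilon\Delta_X^2),
$$

with $\beta_Y,j_Y=O(\epsilon)$. Stationarity in $\xi$ means that $\sum_Y\beta_Y=0$. Replacing $\beta_Y(\alpha_X)$ by $\beta_Y(\alpha_{X+Y})$ costs $O(\epsilon\Delta_X^2)$. The $\xi$ terms then cancel in the sum over $X$, apart from boundary terms.

Next write $j_Y=\bar j_Y+G_Y'(\alpha)$, where $\bar j_Y$ is the mean over the circle and $G_Y$ is periodic. To the same accuracy, $G_Y'(\alpha_X)\,g_{X,Y}=G_Y(\alpha_{X+Y})-G_Y(\alpha_X)$, which telescopes.

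A threefold rotation of the sites alone is a symmetry of (1) for every $\vartheta$, and it shifts $\alpha$ by $\pm2\pi/3$. Thus $\bar j_Y$ is invariant under threefold rotation of $Y$, and $\sum_Y\bar j_YY=0$. The increments $g$ sum to zero around each elementary triangle of cells, so $\sum_Xg_{X,Y}$ is linear in $Y$ up to boundary terms. The $\bar j_Y$ terms therefore cancel as well. Altogether,

$$
\Big|\sum_XB_X\Big|\le C\epsilon\Big(N_d+\sum_X\Delta_X^2\Big).
\tag{16}
$$

*Step 4: the competing regions.* Let $e_0$ be the lowest energy per site among cell-periodic states, so that $f\ge24e_0$. Using (3) as a trial state, condition (13) gives $e_0\le\langle V\rangle_{\rm SkX}+C\epsilon_0K$ and $|e_0|\le CK$.

Let $N'$ count the conical and double-$q$ sites. By (12), for large $L$ and small $\eta$, the average of $V$ within distance $L$ of such a site exceeds $\langle V\rangle_{\rm SkX}$ by at least $cK$. This is uniform over the ring, because $\mathbf q$ and $2\mathbf q$ stay away from the reciprocal lattice. Replacing $V_i$ by these averages changes their sum by at most $CKN_d$. Defects and leftover sites contribute an error of the same order.

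Combining this with (14)–(16), for small $\epsilon_0$,

$$
\mathcal H-Ne_0\ge\big(\tfrac12-C\epsilon\big)W+cKN'\ge\tfrac14W+cKN'.
$$

The value $Ne_0$ is attained, so a global minimum has $W=N'=0$. By (14) it has no defects and $\Delta_X=0$ everywhere. It is thus a single periodic reference state, and Theorem 2 gives its charge. ∎

Step 1 also determines the rest of the diagram at $J_2/J_1=1/4$, in the following weaker sense. Take the thermodynamic limit and then $D\to0$, with $K\ne0$. Comparison with the family that maximizes $Kv$ gives $\sum|\boldsymbol\rho|^2\le C|K|N$, so the defect fraction vanishes. The same comparison bounds $\sum V_i$ from above. By (12), the fraction of sites in the other families is then bounded by an error that vanishes as $L\to\infty$ and $\eta\to0$. The ground state therefore approaches the favored family locally, at all but a vanishing fraction of sites.

### E. Skyrmion crystals at $J_2/J_1=1/\sqrt8$

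**Theorem 4.** *For $D=0$, $J_2/J_1=1/\sqrt8$ and $0.23\le m\le0.44$, there is an exact ground state with a 14-site cell, wave number $a^*/\sqrt7$ and $N_{\rm sk}=\pm1$.*

*Proof.* The $\sqrt7\times\sqrt7$ cell consists of a hexagon $I_k$ ($k$ modulo 6), its outer neighbors $O_k$, and two sites $C_0,C_1$. The neighbors of $O_k$ are $I_k$, $O_{k+3}$ and $C_{k\bmod2}$. Put $\ell=1-1/\sqrt2$, set $\mathbf S(C_j)=\hat{\mathbf z}$, and take

$$
\begin{aligned}
I_k:&\quad S^z=1-p,&S^x+iS^y&=e^{ik\pi/3}\big[b_1+i(-1)^kb_2\big],\\
O_k:&\quad S^z=1-\ell p,&S^x+iS^y&=e^{ik\pi/3}\big[(\sqrt2-1)b_1+i(-1)^k(\sqrt2+1)b_2\big].
\end{aligned}
$$

Substitution gives $\boldsymbol\rho=0$ at $\kappa=\sqrt2$, with $1-m=3\ell p/(3-\sqrt2)$. All spins have unit length if

$$
4\sqrt2\,b_2^2=(2\ell-4\ell^2)p+\ell^2p^2,\qquad b_1^2=2p-p^2-b_2^2 .
$$

The range $1<p\le7/5$ covers the stated fields. In this range the positive roots satisfy $b_2<0.3$ and $b_1>\sqrt3/2$, and $S^z(O_k)>0.589$.

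The central hexagon lies below the equator and winds once around $-\hat{\mathbf z}$. Every other hexagon contains a pair $I_k,I_{k+1}$, three $O$ sites and one $C$ site. Choose the pole $\mathbf e+\frac75\hat{\mathbf z}$, where $\mathbf e$ is the transverse unit vector at angle $(k+\frac12)\pi/3$.

The product of this pole with either $I$ spin is at least $\frac{\sqrt3}2b_1-\frac12b_2-\frac{14}{25}>0$. Its product with any unit spin having $S^z>5/\sqrt{74}\approx0.581$ is also positive. These hemispheres exclude $-\hat{\mathbf z}$, which is therefore covered exactly once. ∎

This state has an axially symmetric second moment and $v>0$, so any $K>0$ places it below every undistorted conical spiral. We have not classified its other competitors. Theorem 4 thus does not establish that anisotropy selects it.

## IV. Discussion

### A. Origin of the magnetic phases

A superposition of spirals normally modulates the spin length, and repairing this requires higher harmonics that cost exchange energy. In states (3) and (4), continued to arbitrary positions, the only surviving modulation is

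$$
|\mathbf S(\mathbf r)|^2=1+2\,\mathrm{Re}\Big(\sigma\sum_\nu e^{2i\theta_\nu}\Big).
$$

When the $2\mathbf Q_\nu$ are zone corners, this modulation vanishes on every honeycomb site. It can remain at the hexagon centers, which carry no spin. The SkX then costs no exchange energy, and its anisotropy threshold is zero.

For a fixed ratio $1/6<J_2/J_1<1/4$, Theorem 1 and Step 1 show instead that the ground state becomes locally conical as $D\to0$. A threshold is then unavoidable. Near $1/4$, Theorem 3 bounds it by a constant times $(J_2/J_1-1/4)^2$.

### B. Magnetic phase diagram

Table I gives the phase diagram at $J_2/J_1=1/4$ in the limit of weak anisotropy.

**Table I.** Zero-temperature phases. The last column is $v/(1-m^2)$, the fraction of the modulated spin weight that lies along the field.

| Anisotropy | Field | Phase | Longitudinal fraction |
|---|---|---|---|
| $K>0$ | $0<h/h_s<\sqrt{2/11}\approx0.426$ | SkX, $N_{\rm sk}=\pm1$ | $1/3$, on all three $\mathbf Q_\nu$ |
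| $K>0$ | $\sqrt{2/11}<h/h_s<1$ | double-$q$, $N_{\rm sk}=0$ | below $1/3$, on one $\mathbf Q_\nu$ |
| $K<0$ | $0<h/h_s<1$ | conical spiral | 0 |

The transition at $\sqrt{2/11}$ is discontinuous: $v$ drops from $3/11$ to about 0.184.

The majority Fe³⁺ moments in FeCl₃-GIC lie in the basal plane [8], which suggests $D>0$. The SkX then requires the field to be more than $54.7^\circ$ from the $c$ axis. In a random powder this holds for a fraction $1/\sqrt3\approx58\%$ of the grains. For $D<0$ it holds for the other 42%. All three phases have the same magnetization as $D\to0$, so magnetometry distinguishes them poorly. Polarized neutron scattering can probe the last column of Table I.

The wave number of state (3) is $0.289\,a^*$. It lies between the values $0.25\,a^*$ and $0.394\,a^*$ quoted in Ref. [8] for the $\alpha$- and $\beta$-type compounds. The crystal of Theorem 4 has $0.378\,a^*$, close to the second value.

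With a saturation moment of $5\,\mu_B$, the window in Theorem 4 corresponds to about 1.2–2.2 $\mu_B$ per Fe. Scaling linearly from the reported $3\,\mu_B$ at 7 T and 2 K [8] places it at roughly 3–5 T, inside region III. This is an estimate of where to look, and it does not identify region III as an SkX.

The model omits thermal and quantum fluctuations, dipolar and interlayer couplings, and the substantial disorder of the intercalate. Disorder can turn a spiral spin liquid into a glass [16], and we do not address the cluster glass of Ref. [8]. Our proof also gives no numerical value for $\epsilon_0$.

## V. Conclusion

We have found all in-field classical ground states of the honeycomb model with ferromagnetic $J_1$ for $1/6<J_2/J_1\le1/4$. At the upper end of this range they include a skyrmion crystal in closed form, which exists up to $h=\sqrt{2/11}\,h_s$. Arbitrarily weak anisotropy with $D(1-3\cos^2\vartheta)>0$ makes it the global minimum in an open region of couplings and fields, uniformly in the system size. A second exact skyrmion crystal occurs near the wave number of $\beta$-type FeCl₃-GIC. The topological phase proposed for this family therefore exists in its minimal layer model. Whether it survives the disorder of real samples remains an experimental question.

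## Supplemental Material: rigidity of the skyrmion crystal

Let $\mathbf S^0$ be state (3) with $0<m<m_*$. We study the linearized equations

$$
(A-2)\,\delta\mathbf S=0,\qquad\mathbf S^0\cdot\delta\mathbf S=0.
\tag{S1}
$$

**(a) Cell-periodic solutions are multiples of $\hat{\mathbf z}\times\mathbf S^0$.** We may take $\delta\mathbf S$ real. The only magnetic reciprocal vectors on $\Gamma$ are $\pm\mathbf Q_\nu$. The amplitudes of $\mathbf S^0+t\,\delta\mathbf S$ therefore obey (5)–(8) up to $O(t^2)$. We work to first order in $t$.

The right side of (8) is $O(t^2)$, so all $x_\nu$ remain equal to $x$. Since $2n_\nu-m^2=6x-m^2>0$, Eq. (9) keeps the $n_\nu$ equal. Equations (6) and (7a) then fix $n_\nu$ and $x$, and hence $|P|$ and $\mathrm{Re}\,P$. For $m<m_*$ we have $\mathrm{Im}\,P\ne0$, so $P$ is fixed.

By (10), the three phases $\arg z_\nu$ change equally. Their sum is fixed, so they do not change, and neither does $\sigma$. All scalar products among $\hat{\mathbf z}$, $\mathrm{Re}\,\boldsymbol\psi_\nu$ and $\mathrm{Im}\,\boldsymbol\psi_\nu$ are thus unchanged. These vectors span $\mathbb R^3$, so the variation is a rotation about $\hat{\mathbf z}$. This proves the nondegeneracy used in Step 2.

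**(b) Bloch solutions with nonzero reduced wave vector vanish.** Such a solution is a finite sum $\sum\mathbf f_{\mathbf q}\Phi_{\mathbf q}$ over points of $\Gamma$ outside the star $\{\pm\mathbf Q_\nu\}$. Lemma 1, applied to $\mathbf S^0\cdot\delta\mathbf S=0$, gives $\boldsymbol\psi_\nu\cdot\mathbf f_{\mathbf q}=0$ for every $\nu$. The $\boldsymbol\psi_\nu$ form a basis, so $\mathbf f_{\mathbf q}=0$.

**(c) There is no uniform twist.** Let $\delta\mathbf S=(\mathbf g\cdot\mathbf r)\,\hat{\mathbf z}\times\mathbf S^0$ plus a periodic field. Multiply $(A-2)\delta\mathbf S=0$ by $e^{-i\theta_\nu}$ and average over a cell. The periodic field drops out, leaving

$$
\Big[\sum_j(\mathbf g\cdot\boldsymbol\delta_j)\sin(\mathbf Q_\nu\cdot\boldsymbol\delta_j)\Big]\,\hat{\mathbf z}\times\boldsymbol\psi_\nu=0.
$$

The bracket is a nonzero multiple of $\mathbf g\cdot\mathbf Q_\nu$. Hence $\mathbf g=0$.

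**(d) The estimate used in Step 2.** In the frame rotated by $\alpha_X$, the residual on cell $X$ is

$$
\tilde{\boldsymbol\rho}=\Lambda(\xi,g)_X+O\big((\epsilon+\eta)\Delta_X\big).
$$

Here $\Lambda$ applies $A-2$ to the field that equals $\xi_{X+Y}+g_{X,Y}\,\hat{\mathbf z}\times\mathbf S^0$ on cell $X+Y$. It is linear, has finite range and commutes with cell translations.

Treat the $g$ as independent antisymmetric bond variables. Let $M(\xi,g)$ consist of $\Lambda(\xi,g)$ and the circulations of $g$ around elementary triangles. The Fourier symbol of $M$ is injective at every wave vector:

- At nonzero wave vector, zero circulation makes $g$ the gradient of a Bloch wave $\alpha$. Then $\xi+\alpha\,\hat{\mathbf z}\times\mathbf S^0$ solves (S1), and (b) gives $\xi=\alpha=0$.
- At zero wave vector, $g$ is a uniform twist. Then (c) gives $g=0$, and (a) gives $\xi=0$.

Compactness of the Brillouin zone yields $\|(\xi,g)\|^2\le C_1\|M(\xi,g)\|^2$ on every torus, with $C_1$ independent of $\eta$.

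Apply this bound to each skyrmionic region, with $(\xi,g)$ extended by zero. Circulations vanish in the interior, and each boundary cell contributes a bounded error. Summing over regions,

$$
\sum_X\Delta_X^2\le C(W+N_d)+C_2(\epsilon+\eta)^2\sum_X\Delta_X^2,
$$

with $C_2$ independent of $\eta$. For small $\eta$ and $\epsilon$ the last term is absorbed into the left side. ∎
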